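\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ee}{\mathrm{e}}
\title{Complete Integrability and Singularities of the Periodic Lattices
of the Toda Type with an Interaction between Several Neighbors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{abstract}
Two sets of lattices generalizing the Toda lattice are studied in the periodic
case. A local Poisson structure is found, complete integrability is proved for
every period, and the general solution is given in theta functions. Almost every
real solution is shown either to be quasi-periodic or to blow up in both
directions of time, and the ovals of the spectral curve decide which case occurs.
Sharp thresholds between the two regimes are obtained near constant backgrounds.
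\end{abstract}

\section{Introduction}

The Toda lattice \cite{T}
\begin{equation}
\ddot\sigma_k=\ee^{\sigma_{k+1}-\sigma_k}-\ee^{\sigma_k-\sigma_{k-1}}
\end{equation}
has a simple dynamics under periodic boundary conditions. It is completely
integrable \cite{F}, it is solved in hyperelliptic theta functions \cite{DT},
and the positivity of the energy keeps all real solutions regular.
An interaction of longer range is described by the lattices \cite{Sv,CCzU}
\begin{equation}
\begin{split}
\ddot\sigma_k={}&C\Bigl(\ee^{\sum_{j=0}^{l-1}(\sigma_{k+j+l}-\sigma_{k-j})}
-\ee^{\sum_{j=0}^{l-1}(\sigma_{k+j}-\sigma_{k-l-j})}\Bigr)\\
&+\dot\sigma_k\sum_{j=1}^{l-1}(\dot\sigma_{k+j}-\dot\sigma_{k-j})
\end{split}
\label{s1}
\end{equation}
and
\begin{equation}
\begin{split}
\ddot\sigma_k={}&C\Bigl(\ee^{\sum_{j=1}^{l}(\sigma_{k-j}-\sigma_{k+l+j})}
-\ee^{\sum_{j=1}^{l}(\sigma_{k-l-j}-\sigma_{k+j})}\Bigr)\\
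&-\dot\sigma_k\sum_{j=1}^{l}(\dot\sigma_{k+j}-\dot\sigma_{k-j}),
\end{split}
\label{s2}
\end{equation}
where $l\in\mathbb N$ and $C\ne0$. Ustinov \cite{U} obtained their first
integrals, symmetries and multi-soliton solutions on the zero background. He
observed that collisions of solitons can create singularities, and he left open
the Poisson structures and the integrability of the periodic problem. The same
equations occur in Carpentier's recent classification of difference Lax
operators \cite{Car}, where the Hamiltonian structure of set (\ref{s1}) is
described as apparently unknown. Brackets are known for the Toda lattice, for the
Belov--Chaltikian lattice \cite{BCh}, which is (\ref{s2}) with $l=1$, and for the
Bogoyavlensky limit $C=0$ \cite{Su}.

Several general theories bear on these questions. Periodic difference operators
are described by algebraic curves \cite{Kr,vMM} and carry quadratic $r$-matrix
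brackets \cite{Su,Iz}. An integrable system is attached to every Newton polygon
\cite{GK,FM}, and its positive part corresponds to Harnack curves \cite{KO}.
Sections 2 and 3 below adapt these methods. The blow-up of real solutions was
studied for open Toda chains in \cite{KY,GS} and, in connection with modulation
instability, for the Ablowitz--Ladik lattice in \cite{CP}. Dubrovin and Natanzon
\cite{DN} described the smooth real theta-function solutions of the
Kadomtsev--Petviashvili equation, and we use their idea of intersecting the real
tori of the Jacobian with the theta divisor. A solution of a lattice traces only
one line in such a torus, so this idea has to be combined with a proof that the
frequencies are generically nonresonant.

The main purpose of this article is to determine which real periodic solutions of
(\ref{s1},\ref{s2}) become singular. The Poisson structure is given in Sec.~2.
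The general solution is built in Sec.~3, where the integrals of \cite{U} are also
shown to be complete. In Sec.~4 we prove a necessary and sufficient condition for
global existence, valid for almost all real initial data of arbitrary size and
sign. Explicit thresholds are derived in Sec.~5. In particular, for every lattice
except the Toda one and every large period, almost every small perturbation of the
zero background blows up in finite time.

\section{Hamiltonian Structure and First Integrals}

Let $T$ be the shift, $(T\sigma)_k=\sigma_{k+1}$. For an integer $l\neq0$ of
either sign, introduce the Laurent polynomials
$$
S=T^l,\quad \Sigma=\frac{T^l-1}{T-1},\quad \Pi=\Sigma\,(1-T^{1-l}),\quad
\Lambda=\Sigma\,(1-T^{1-2l}).
$$
The operator $\Pi$ is skew-symmetric, and
\begin{equation}
\Lambda=(1+S^{-1})\Pi+1-S^{-1}.
\label{id}
\end{equation}
In the variables $h_k=\dot\sigma_k$, $\rho_k=C\exp(\Lambda\sigma)_k$, lattice
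(\ref{s1}) reads
\begin{equation}
\dot h_k=\rho_{k+l}-\rho_k+h_k(\Pi h)_k,\qquad \dot\rho_k=\rho_k(\Lambda h)_k.
\label{main}
\end{equation}
After the reflection $k\to-k$, lattice (\ref{s2}) becomes (\ref{main}) with $l$
replaced by $-l$. We therefore consider (\ref{main}) for all $l\ne0$. It admits
the scaling
\begin{equation}
(h,\rho,t)\to(\mu h,\mu^2\rho,t/\mu).
\label{scale}
\end{equation}
The Lax pairs of \cite{U} take, after a change of gauge, the common form
\begin{gather}
\phi_{k+1}-\phi_k=xh_{k+l}\phi_{k+l}+x^2\rho_{k+2l}\phi_{k+2l},\label{Lx}\\
-\dot\phi_k=x^{-1}\phi_{k-l}+B_k\phi_k,\qquad B=\Sigma h.\label{Lt}
\end{gather}
Indeed, the time derivative of (\ref{Lx}) reduces to
\begin{equation}
x\,\mathcal E_{k+l}\phi_{k+l}+x^2\mathcal E'_{k+2l}\phi_{k+2l}=0,
\label{compat}
\end{equation}
where $\mathcal E$, $\mathcal E'$ are the differences of the two sides of
Eqs.~(\ref{main}).

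From now on $h$ and $\rho$ have period $n$. System (\ref{main}) then depends only
on $l\bmod n$ and is trivial if $n$ divides $l$, so we exclude this case. Put
$$
m=\gcd(n,l),\qquad d=\gcd(n,2l-1),\qquad g=n-m-\frac{d-1}2\ \ge1 .
$$
The kernel of $\Lambda$ is spanned by the sequences of periods $m$ and $d$.
Let $p_j$ and $q_j$ be the products of the $\rho_k$ over the residue classes
$k\equiv j\pmod m$ and $k\equiv j\pmod d$ within a period. The stronger condition
$\sigma_{k+n}=\sigma_k$ leads to the manifold
$$
\mathcal P_C=\{(h,\rho):\ p_j=C^{n/m},\ q_j=C^{n/d}\ \text{for all }j\},
$$
and real periodic $\sigma,\dot\sigma$ give exactly its real points with
$\rho_k/C>0$. Since $m$ and $d$ are coprime divisors of $n$, the defining equations
express $m+d-1$ of the $\rho_k$ as monomials in the others. Hence $\mathcal P_C$ is
irreducible, of dimension $2g+m$.

Consider the operators
$$
M=1+Sh+S^2\rho,\qquad L=T^{-1}M
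$$
in the algebra of formal Laurent series in $T^{\operatorname{sgn}l}$ with periodic
coefficients. Let $\Tr$ be the sum over a period of the coefficient of $T^0$. The
two hierarchies of integrals of \cite{U} are $I_r=\Tr L^{lr}$, $r\in\mathbb N$.
Define
$$
\mathcal I=\Bigl\{1\le i\le2n:\ \Bigl\lceil\frac{il}n\Bigr\rceil-\frac{il}n\le
1-\frac i{2n}\Bigr\}.
$$

\begin{theorem}
{\rm(a)} The operator
\begin{equation}
\mathcal J=\begin{pmatrix}h\Pi h+S\rho-\rho S^{-1}&hS\Lambda\rho\\
\rho\Lambda h&\rho(1+S)\Lambda\rho\end{pmatrix}
\label{J}
\end{equation}
defines a Poisson bracket of generic rank $2g$, and Eqs.~{\rm(\ref{main})} are
Hamiltonian with the Hamiltonian $\sum h_k$.

{\rm(b)} All $I_r$ are in involution. The $2n-g$ integrals $I_r$,
$r\in\mathcal I$, are functionally independent, and the others are polynomials in
them.

{\rm(c)} $\mathcal P_C$ is a Poisson submanifold of generic rank $2g$, on which
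$g+m$ of these integrals remain independent.

Thus the lattices are Liouville integrable under both periodicity conditions.
\end{theorem}

The statements on independence are proved in Sec.~3, and the rest is proved here.
The Hamiltonian form is immediate from (\ref{J}). To obtain the Jacobi identity,
factorize $M=(1+Sa)(1+Sb)$, as is customary for lattices of the Bogoyavlensky type
\cite{Su}:
\begin{equation}
h_k=a_k+b_k,\qquad \rho_k=a_{k-l}b_k.
\label{miura}
\end{equation}
Give $(\log a,\log b)$ the constant skew-symmetric Poisson matrix
\begin{equation}
\begin{pmatrix}\Pi&\Pi+S-1\\ \Pi+1-S^{-1}&\Pi\end{pmatrix}.
\label{const}
\end{equation}
The $hh$ block of its image under (\ref{miura}) is $h\Pi h+aSb-bS^{-1}a$, which
agrees with (\ref{J}). By (\ref{id}), the row $(S^{-1},1)$ times matrix
(\ref{const}) equals $(\Lambda,\Lambda)$, and this gives the other blocks.
For any given nonzero $\rho_k$, map (\ref{miura}) is locally invertible when the
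$a_k$ are large and $b_k=\rho_k/a_{k-l}$. Hence $\mathcal J$ is Poisson, and its
generic rank, also on $\mathcal P_C$, is that of (\ref{const}).

On the Fourier mode $T=\zeta$, $\zeta^n=1$, the determinant of (\ref{const}) is
$(1-S)\Lambda$. The matrix vanishes for the $m$ modes with $\zeta^l=1$, has rank
one for the $d-1$ modes with $\zeta^{2l-1}=1\ne\zeta$, and is invertible otherwise.
The total rank is $2n-2m-d+1=2g$. The $p_j$ and $q_j$ are Casimir functions,
because the second column of (\ref{J}) ends with $\Lambda\rho$.

To prove the involutivity, put
$G=L^{lr-1}T^{-1}=\sum_jG_jS^{-j}$. The gradient of $I_r/(lr)$ is $(G_1,G_2)$.
We have $GM=X$ and $MG=TXT^{-1}$, where $X=L^{lr}$. Let $X_-$ be the part of $X$
with nonpositive powers of $S$. The Lax equation $\dot L=[L,X_-]$ is equivalent to
$$
\dot M=M(GM)_--(MG)_-M .
$$
The right-hand side contains only $S$ and $S^2$, as is seen by rewriting it with
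the positive parts of $GM$ and $MG$. Its coefficients give
\begin{align*}
\dot h&=h(1-T^{1-l})X_0+(S\rho-\rho S^{-1})G_1+h(S-1)(\rho G_2),\\
\dot\rho&=\rho(1-T^{1-2l})X_0,
\end{align*}
where $X_0$ is the free term of $X$. The free terms of $GM$ and $MG$ are
$$
X_0=G_0+hG_1+\rho G_2,\qquad TX_0=G_0+S(hG_1)+S^2(\rho G_2).
$$
Therefore $X_0=\Sigma(hG_1)+\Sigma(1+S)(\rho G_2)+\mathrm{const}$, and (\ref{id})
turns the equations into $(\dot h,\dot\rho)=\mathcal J(G_1,G_2)$. So the
Hamiltonian flow of $I_r$ is a Lax flow and preserves all the traces.

Now restrict (\ref{Lx}) to the sequences with $\phi_{k+n}=y\phi_k$. Its determinant
is the spectral polynomial
\begin{equation}
\begin{split}
f(x,y)&=(-1)^{n-1}\det(T-1-xSh-x^2S^2\rho)\\
&=y-1-\sum_{i\in\mathcal I}c_i\,x^iy^{\lceil il/n\rceil}.
\end{split}
\label{f}
\end{equation}
Indeed, each row contributes one of the pairs (degree in $x$, shift)
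$=(0,1)$, $(0,0)$, $(1,l)$, $(2,2l)$, and the total shift is $n$ times the degree
in $y$. Hence the exponents lie in the triangle $\Delta$ with vertices $(0,0)$,
$(0,1)$, $(2n,2l)$. Its lattice points with $i\ge1$ are those listed in (\ref{f}).
The sides of $\Delta$ have lattice lengths $1$, $2m$, $d$, and its area is $n$.
By Pick's formula, it has $g$ interior lattice points and $|\mathcal I|=2n-g$.

There are series $\Phi=1+\sum_{j\ge1}\Phi_jS^j$ with periodic coefficients and
$N(s)=1+O(s)$ with constant coefficients such that $L\Phi=\Phi T^{-1}N(S)$. At each
order one solves a first order difference equation for $\Phi_j$, and the
coefficient of $N$ is chosen to make the solution periodic. The sequence
$\phi_k=N(s)^k(1+\sum_j\Phi_{j,k}s^j)$ then solves (\ref{Lx}) with $x=sN(s)^{-l}$,
$y=N(s)^n$. Also, $I_r$ is $n$ times the coefficient of $s^r$ in $N^{lr}$. By the
Lagrange inversion formula, the branch of $f=0$ with $y(0)=1$ satisfies
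$$
\log y=\sum_{r\ge1}\frac{I_r}{lr}\,x^r .
$$
Comparison with (\ref{f}) shows that $I_r/(lr)$ is $c_r$ plus a polynomial in the
$c_i$ with $i<r$, where $c_r=0$ for $r\notin\mathcal I$. Consequently the $I_r$,
$r\in\mathcal I$, the whole hierarchy and the $c_i$ generate the same algebra.

\section{Theta-Function Solutions}

Let $f$ be any polynomial of form (\ref{f}) with $c_{2n}\ne0$. It is irreducible,
since a triangle with a side of length one is not a nontrivial Minkowski sum of
lattice polygons. Let $\Gamma$ be the closure of the curve $f=0$ in the toric
surface $Y$ of $\Delta$. It avoids the three fixed points of the torus, and if it
is smooth, its genus is $g$ \cite{Kh}.

The points of $\Gamma$ outside $(\mathbb C^*)^2$ will be called boundary points.
The side of length one gives the point $P=(0,1)$, where $x$ is a local parameter.
The other two sides give divisors $R$ and $Q$ of degrees $2m$ and $d$. They are the
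roots of the corresponding parts of $f$ in the variables
$$
u=x^{n/m}y^{l/m},\qquad v=x^{2n/d}y^{(2l-1)/d}.
$$
The inner normals of the sides give the divisors of $x$ and $y$:
$$
(x)=P-\frac lm\,R+\frac{2l-1}d\,Q,\qquad (y)=\frac nm\,R-\frac{2n}d\,Q .
$$

Assume that $\Gamma$ is smooth and the points of $R$ are distinct, which holds for
generic $f$. A \emph{marking} is a splitting of $R$ into pairs $R_k$,
$k\in\mathbb Z/m$, and of $Q$ into points $Q_k$, $k\in\mathbb Z/d$. Define divisors
of degree zero by
$$
E_0=0,\qquad E_{k+1}-E_k=R_k-Q_k-Q_{k+l}.
$$
Summation gives
\begin{equation}
E_{k+l}-E_k=P-Q_k-(x),\qquad E_{k+n}-E_k=(y).
\label{E}
\end{equation}

Let $\Theta\subset\operatorname{Pic}^{g-1}\Gamma$ be the set of effective classes.
We shall use the classical fact that $\Theta$ is irreducible and is not preserved
by any nonzero translation.

Take an effective divisor $D$ of degree $g$ with two properties: each class $D-E_k$
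contains a unique effective divisor $D_k$, free of boundary points, and $D_k$,
$D_{k+l}$ have no common point. A generic $D$ has them. The first property excludes
finitely many translates of $\Theta$. If $z$ is a common point, then $D_k-z$ lies in
the intersection of $\Theta$ with its translate by $P-Q_k\neq0$. This intersection
has dimension at most $g-2$, so such $D_k$ fill a set of dimension at most $g-1$.
We call $f$, the marking and $D$ the \emph{spectral data}.

Let $\mathcal A$ be the Abel map with base point $P$, and write
$\mathcal A=xU+O(x^2)$. Let $\theta$ be the Riemann theta function, $\mathcal K$ the
vector of Riemann constants, and
$$
\zeta_k=-\mathcal A(D-E_k)-\mathcal K,\qquad \theta_k(t)=\theta(\zeta_k+tU).
$$
Then $\theta_k(t)=0$ exactly when the class
$$
F_k(t)=D_k-P-tU
$$
belongs to $\Theta$. In particular, $\theta_k(0)\ne0$.

We use the standard theorem on Baker--Akhiezer functions \cite{Kr,Du}. If
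$\theta_k(t)\ne0$, there is a unique function $\phi_k$, meromorphic on
$\Gamma\setminus P$ with $(\phi_k)\ge E_k-D$, such that near $P$
$$
\phi_k=\ee^{-t/x}\bigl(1+\chi_kx+O(x^2)\bigr).
$$
A function of the same kind that is $\ee^{-t/x}O(x)$ vanishes identically.
Explicitly,
$$
\phi_k(z)=\exp\Bigl(-t\,\Omega(z)+\int_P^z\Omega_k\Bigr)
\frac{\theta(\mathcal A(z)+\zeta_k+tU)\,\theta(\zeta_0)}
{\theta(\mathcal A(z)+\zeta_0)\,\theta(\zeta_k+tU)} .
$$
Here $\Omega=x^{-1}+O(x)$ is the normalized integral of the second kind, and
$\Omega_k$ is the normalized differential of the third kind with residue divisor
$E_k$. Up to terms independent of $k$,
$$
\chi_k=\partial_t\log\theta_k+\gamma_k,\qquad \gamma_k=(\Omega_k/dx)(P).
$$

\begin{theorem}
Any spectral data give an $n$-periodic solution of {\rm(\ref{main})} with spectral
polynomial $f$:
\begin{equation}
h_{k+l}=\partial_t\log\frac{\theta_{k+1}}{\theta_k}+\gamma_{k+1}-\gamma_k,\qquad
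\rho_k=\rho_k^0\,\frac{\theta_k\,\theta_{k-3l+1}}{\theta_{k-l}\,\theta_{k-2l+1}},
\label{sol}
\end{equation}
where $\rho_k^0$ are constants. Every initial point outside a proper algebraic
subset of $\mathbb C^{2n}$ comes from exactly one set of spectral data.
\end{theorem}

\begin{proof}
Consider the times at which no $\theta_k$ vanishes. Choose $h_{k+l}$ and
$\rho_{k+2l}$ so that the difference of the two sides of (\ref{Lx}) is
$\ee^{-t/x}O(x^3)$. This gives $h_{k+l}=\chi_{k+1}-\chi_k$. By (\ref{E}), all four
terms of (\ref{Lx}) have divisors at least $E_k-Q_k-Q_{k+l}-D$ away from $P$. The
difference divided by $x^2$ thus has divisor at least $E_{k+2l}-D$ there and is
$\ee^{-t/x}O(x)$, so it is zero.

In the same way, $\dot\phi_k+x^{-1}\phi_{k-l}$ has divisor at least $E_k-D$ away
from $P$ and is $\ee^{-t/x}O(1)$. This gives (\ref{Lt}) with
\begin{equation}
B_k=\chi_k-\chi_{k-l}=\partial_t\log\frac{\theta_k}{\theta_{k-l}}+\gamma_k-\gamma_{k-l}.
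\label{B}
\end{equation}
The two terms of (\ref{compat}) have different orders at $P$, so (\ref{main})
holds. By (\ref{E}), $\gamma_k-\gamma_{k-l}$ has period $d$. Integration of
$\dot\rho_k=\rho_k(B_k-B_{k-2l+1})$ now gives the formula for $\rho_k$.

Uniqueness implies $\phi_{k+n}=y\phi_k$. Hence $h,\rho$ are periodic, and their
spectral polynomial vanishes on $\Gamma$. It is divisible by $f$ and has form
(\ref{f}), so it equals $f$.

The initial point determines the data. It determines $f$, and the kernel of the
matrix in (\ref{f}) is one-dimensional at smooth points of the curve. So it
determines the functions $\phi_k/\phi_0$ at $t=0$, whose divisors are $E_k+D_k-D$.
Their boundary parts give the marking, and the remaining poles of $\phi_l/\phi_0$
give $D$. Finally, the spectral data form an algebraic variety of dimension
$(2n-g)+g$. The map to $\mathbb C^{2n}$ is algebraic, since at $t=0$ the $\phi_k$
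are found from linear conditions. Being injective, it has an image containing a
nonempty Zariski open set.
\end{proof}

Theorem 2 shows that the $c_i$ take generic values, which proves Theorem 1(b). For
Theorem 1(c), consider the polynomials $f$ whose parts on the sides of $R$ and $Q$
are
$$
-\prod_{j=1}^m(1-\beta_ju+C^{n/m}u^2),\qquad y\,(1-C^{n/d}v)^d .
$$
The $\beta_j$ and the interior coefficients are free, so this family has dimension
$g+m$. It suffices to realize its generic member by a point of $\mathcal P_C$.

The generic curve of the family is smooth. In the torus this follows from Sard's
theorem applied to the free coefficient $c_1$, and it is clear at simple boundary
points. If $d>1$, then $d\ge3$, and the lattice line adjacent to the side of $Q$
meets $\Delta$ in a segment of lattice length $d(1-d/2n)>1$. This segment contains
an interior lattice point, whose generic coefficient makes $\Gamma$ smooth at $Q$.

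Mark the curve so that each $R_k$ consists of the roots of one quadratic factor, and
apply Theorem 2 at $t=0$. The part of determinant (\ref{f}) on the side of $Q$ is
$y\prod_j(1-q_jv)$, so $q_j=C^{n/d}$. For $z\in R_k$, the numbers
$w_j=(x^j\phi_{k+jl}/\phi_k)(z)$ are finite and nonzero, while
$\phi_{k+jl+1}/\phi_{k+jl}$ vanishes at $z$. Eq.~(\ref{Lx}) gives
$$
w_j+h_{k+(j+1)l}\,w_{j+1}+\rho_{k+(j+2)l}\,w_{j+2}=0,\qquad w_{j+n/m}=u(z)\,w_j .
$$
The two values $u(z)$, $z\in R_k$, are therefore the Floquet multipliers of this
recurrence. Their product is $1/p_k$, whence $p_k=C^{n/m}$. This completes the
proof of Theorem 1.

\section{Real Solutions and Their Singularities}

Let a real initial point have spectral data. By their uniqueness, the curve and
the divisors $D_k$ are invariant under complex conjugation. Recall that $D_k$ is
simply the divisor of poles of $\phi_{k+l}/\phi_k$ in $(\mathbb C^*)^2$. The
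connected components of $\Gamma(\mathbb R)$ are called ovals. There are at most
$g+1$ of them, and one contains $P$. The decisive condition is the following.

\medskip
\noindent{\bf(O)}\ {\it The curve has $g+1$ ovals, and every $D_k$ has exactly one
point on each of the $g$ ovals that do not contain $P$.}
\medskip

Call $\Gamma$ \emph{resonant} if some nonzero holomorphic differential vanishes at
$P$ and has zero periods on an isotropic subspace $V\subset H_1(\Gamma,\mathbb Q)$
of dimension $g-1$.

\begin{theorem}
{\rm(a)} If {\rm(O)} holds, the solution exists for all real $t$ and is bounded and
quasi-periodic.

{\rm(b)} If {\rm(O)} fails and $\Gamma$ is not resonant, the solution blows up in
finite time both forward and backward.

{\rm(c)} Let $l\not\equiv0,1\pmod n$. Then Lebesgue almost every point of
$\mathbb R^{2n}$ has spectral data with a nonresonant curve. Thus, for almost all
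real initial data, {\rm(O)} is necessary and sufficient for global existence. If
$m=d=1$, the same holds for almost all real data with $\sigma_{k+n}=\sigma_k$, for
every real $C\neq0$.
\end{theorem}

The residues excluded in (c) give the trivial system and the Toda lattice.

We use the following facts on a real curve with real points \cite{GH}. A real
divisor class contains a real divisor, and a real effective one if the class is
effective. The parity of the degree on each oval depends only on the class. Two
real classes of the same degree lie in the same connected component of the real
Picard variety exactly when these parities agree. Each component is a translate
of the torus $(H^+\otimes\mathbb R)/H^+$, where $H^+\subset H_1(\Gamma,\mathbb Z)$
is the lattice of cycles fixed by conjugation. This lattice has rank $g$ and is
isotropic. Since $P$ and the parameter $x$ are real, $U\in H^+\otimes\mathbb R$. So
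$F_k(t)$ moves along a line in one component $\mathbb T_k$.

\begin{proof}[Proof of {\rm(a)}]
The classes in $\mathbb T_k$ are odd on all $g+1$ ovals. A real effective divisor
of degree $g-1$ cannot have this property, so $\mathbb T_k$ does not meet $\Theta$.
By (\ref{E}), expressions (\ref{sol}) are single-valued meromorphic functions of
the class $F_0(t)$. They have no poles on the compact torus $\mathbb T_0$, which
proves the claim.
\end{proof}

\begin{proof}[Proof of {\rm(b)}]
If every $D_k-P$ were odd on $g+1$ ovals, (O) would hold. So for some $k$ the number
$\nu$ of odd ovals is at most $g$. As $\nu\equiv g-1\pmod2$, we have $\nu\le g-1$.
Form a list $O_1,\dots,O_{g-1}$ from the odd ovals and $g-1-\nu$ further copies of
the oval through $P$. The classes $z_1+\dots+z_{g-1}$, $z_i\in O_i$, lie in
$\mathbb T_k\cap\Theta$ and are Zariski dense in $\Theta$.

No nonzero translation preserves $\Theta$. Hence the derivative of the theta
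function along $U$ does not vanish identically on $\Theta$, and
$\Theta+P-Q_{k-l}\neq\Theta$. We can therefore choose
$F^*\in\mathbb T_k\cap\Theta$ at which this derivative is nonzero and
$F^*+P-Q_{k-l}\notin\Theta$. A small neighborhood $Z$ of $F^*$ in
$\mathbb T_k\cap\Theta$ is a smooth real hypersurface transversal to $U$, and both
properties hold on $Z$.

Suppose that $U$ lies in the real span of a rational hyperplane $V$ of
$H^+\otimes\mathbb Q$. Since $\dim V=g-1$, some nonzero holomorphic differential has
zero periods on $V$. Its pairing with $U$, which is its value at $P$, then vanishes,
and $\Gamma$ is resonant. This is excluded, so by Kronecker's theorem both halves of
the line $F_k(t)$ are dense in $\mathbb T_k$. Each of them enters a flow box around
$Z$ and crosses $Z$.

At a crossing time $\theta_k=0$, whereas $\theta_{k-l}\ne0$ because
$F_{k-l}=F_k+P-Q_{k-l}$. By (\ref{B}), $B_k=(\Sigma h)_k$ has a pole there. The
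solution coincides with the meromorphic functions (\ref{sol}) on its interval of
existence, so this interval is bounded on both sides.
\end{proof}

Part (c) requires the monodromy of the family $\mathcal W$ of all smooth curves
(\ref{f}) with $c_{2n}\ne0$. Finer results are known for smooth toric surfaces
\cite{CL,Sa}. Our surface $Y$ is singular, and we follow the Kazhdan--Margulis
argument \cite{D2} directly.

\begin{lemma}
If $l\not\equiv0,1\pmod n$, the monodromy group of $\mathcal W$ acting on
$H_1(\Gamma,\mathbb C)$ is Zariski dense in the symplectic group.
\end{lemma}

\begin{proof}
It suffices to consider the affine space $\mathcal W_1$ of polynomials (\ref{f})
with $c_{2n}=1$. Let $\mathcal D\subset\mathcal W_1$ be the set of singular curves.

Embed $Y$ by the monomials of $\Delta$. The dual variety of $Y$ is the closure of
the set of sections singular at a point of the torus. If it is a hypersurface, its
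generic member has exactly one node, and a small loop around it acts by a
Picard--Lefschetz transvection $\gamma\mapsto\gamma\pm\langle\gamma,\delta\rangle\delta$
\cite{GKZ,La}. The rescalings of $x,y,f$ preserve the dual variety and make
$(\mathbb C^*)^3\times\mathcal W_1$ a finite unramified covering of the space of
sections with nonzero vertex coefficients. So $\mathcal D$ has the same two
properties.

The set $\mathcal D$ is irreducible. Indeed, $n\ge3$, and $1,2,n\in\mathcal I$. A
shear of the lattice reduces $l$ to the range $2\le l\le n-1$. The corresponding
exponents are then $(1,1)$, $(2,\lceil2l/n\rceil)$, $(n,l)$, and they are not
collinear. At each point of the torus, the equations $f=f_x=f_y=0$ can thus be
solved uniquely for $c_1,c_2,c_n$. The pairs (polynomial, singular point in the
torus) therefore form an irreducible variety.

It follows that $\pi_1(\mathcal W_1\setminus\mathcal D)$ is generated by mutually
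conjugate small loops around $\mathcal D$, or is trivial if $\mathcal D$ is not a
hypersurface. Hence the vanishing cycles $\delta$ form one orbit up to sign, and the
classes orthogonal to all of them are invariant.

By the global invariant cycle theorem \cite[Theorem 4.1.1]{D1}, every invariant
class in $H^1(\Gamma,\mathbb Q)$ comes from a smooth compactification of the total
space of the family. That space is rational, since $f=0$ can be solved for $c_1$,
and so its first cohomology is zero. Thus there are no nonzero invariants, and the
vanishing cycles span $H_1$.

A nonzero invariant subspace contains a vector not orthogonal to some $\delta$.
It then contains $\delta$, and hence all vanishing cycles. So the maps
$\gamma\mapsto\langle\gamma,\delta\rangle\delta$ generate a Lie algebra that acts
irreducibly. By \cite[Lemma 5.11]{D2}, an irreducible Lie algebra generated by maps
of this form is the whole symplectic algebra. These maps are the logarithms of the
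transvections up to sign, so they lie in the Lie algebra of the Zariski closure.
\end{proof}

\begin{proof}[Proof of {\rm(c)}]
Work in a small ball of $\mathcal W$ and fix a rational isotropic subspace $V$ of
dimension $g-1$. The differentials vanishing at $P$ form a holomorphic bundle of
rank $g-1$. Resonance with respect to $V$ means the vanishing of the determinant of
their periods on $V$, which is a holomorphic function of the $c_i$.

Suppose that this function is identically zero. By analytic continuation, at one
fixed curve the determinant vanishes for all images of $V$ under the monodromy. By
Lemma 1 and Witt's theorem, it then vanishes for all isotropic subspaces of
dimension $g-1$. Now take a canonical basis of cycles $\mathbf a_i,\mathbf b_i$ and
a normalized differential $\omega_j$ with $\omega_j(P)\ne0$. The only differentials
with zero periods on the $\mathbf a_i$, $i\neq j$, are the multiples of $\omega_j$.
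The determinant is nonzero for the span of these cycles, a contradiction.

The real zeros of a nonzero holomorphic function form a null set, and there are
countably many $V$. So the real resonant curves form a null set in
$\mathbb R^{2n-g}$. By Theorem 1(b), the map $(h,\rho)\mapsto(c_i)$ is a submersion
off a null set, and the preimage is null as well. Together with Theorem 2 this gives
the first claim.

The exceptional set is invariant under scaling (\ref{scale}). If $m=d=1$, the region
$\rho_k/C>0$ is the product of the half-line $\mu>0$ and the part of $\mathcal P_C$
lying in it. The last claim follows from Fubini's theorem.
\end{proof}

\section{Constant Backgrounds}

Every constant pair $(\bar h,\bar\rho)$ is an equilibrium of (\ref{main}). The zero
background $\sigma_k=0$, on which the solitons of \cite{U} are built, corresponds to
$(0,C)$. Put
$$
\lambda_l=4\quad(|l|\ge2),\qquad \lambda_{-1}=3 .
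$$

\begin{theorem}
Let $l\ne0,1$.

{\rm(a)} If $\bar h^2>\lambda_l\bar\rho>0$, then for every period all real solutions
starting in some neighborhood of $(\bar h,\bar\rho)$ are global and bounded.

{\rm(b)} If $\bar h^2<\lambda_l\bar\rho$, or if $\bar h=0$ and $\bar\rho\ne0$, then
for every sufficiently large period almost all real solutions starting in some
neighborhood of $(\bar h,\bar\rho)$ blow up in both directions of time.
\end{theorem}

For (a) we exhibit regions of regularity that are not confined to small
perturbations. By (\ref{const}), the equations for factors (\ref{miura}) are
$$
\dot a_k=a_k\bigl((\Pi h)_k+b_{k+l}-b_k\bigr),\qquad
\dot b_k=b_k\bigl((\Pi h)_k+a_k-a_{k-l}\bigr).
$$
They preserve positivity and the sum $\sum(a_k+b_k)$, so their positive solutions
are global and bounded. This covers all initial data with
\begin{equation}
h_k>0,\qquad 0<4\rho_k\le h_kh_{k-l}.
\label{region}
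\end{equation}
To see this, we use the familiar chain sequence argument from continued fractions.
Put $b_k=\beta_kh_k$, $a_k=(1-\beta_k)h_k$. Eqs.~(\ref{miura}) become
$$
\beta_k=\frac{\rho_k}{h_kh_{k-l}(1-\beta_{k-l})}.
$$
The right-hand side maps the cube $[0,1/2]^n$ into itself and has a fixed point,
which is positive. Region (\ref{region}) and its image under scaling (\ref{scale})
with $\mu=-1$ give (a) for $|l|\ge2$.

For $l=-1$ we use a cubic factorization, of the kind underlying the Miura map of the
lattice $W_3$ algebra \cite{BCh}. Eqs.~(\ref{main}) are equivalent to
\begin{equation}
\dot K=(T+h_{k+2})K-K(T+h_{k-1}),\qquad K=T^3-T^2+h_{k+1}T-\rho_k .
\label{K}
\end{equation}
Write $K=(T-\xi^{(3)})(T-\xi^{(2)})(T-\xi^{(1)})$, which requires
\begin{equation}
\xi^{(3)}_k+\xi^{(2)}_{k+1}+\xi^{(1)}_{k+2}=1 .
\label{simplex}
\end{equation}
Define an evolution of the factors by
$$
\dot\xi^{(j)}_k=\xi^{(j)}_k\bigl(w^{(j)}_k-w^{(j-1)}_k\bigr),\qquad
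w^{(j)}_k=w^{(j-1)}_{k+1}+\xi^{(j)}_{k+1}-\xi^{(j)}_k,
$$
where $w^{(0)}_k=h_{k-1}$ is expressed through the $\xi^{(j)}$. Then
$$
\partial_t(T-\xi^{(j)})=(T+w^{(j)})(T-\xi^{(j)})-(T-\xi^{(j)})(T+w^{(j-1)}).
$$
Under (\ref{simplex}) we have $w^{(3)}_k=h_{k+2}$, so the product obeys (\ref{K}).
The right-hand side of (\ref{K}) has no $T^2$ term, and hence (\ref{simplex}) is
preserved. Positive factors remain positive and less than one, which gives global
bounded solutions.

If $\bar h^2>3\bar\rho>0$, choose $\eta>1$ with
$1+\eta+\eta^{-1}=\bar h^2/\bar\rho$. After scaling (\ref{scale}), the polynomial
$K$ of the background has the distinct positive roots
$(\eta^{-1},1,\eta)/(1+\eta+\eta^{-1})$. A nearby periodic operator has a positive
Bloch solution $\phi$ with a simple multiplier, which gives the right factor with
$\xi^{(1)}_k=\phi_{k+1}/\phi_k$. The same argument applies to the quotient. So all
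nearby operators have positive factorizations, and (a) is proved.

Part (b) rests on a statement for a fixed period.

\begin{lemma}
Let $\bar\rho\ne0$. Suppose that for some $\kappa\in(2\pi/n)\mathbb Z$ with
$\sin l\kappa\ne0$,
\begin{equation}
(\bar h^2-4\bar\rho)\sin^2\frac{(l-1)\kappa}2+4\bar\rho\sin^2\frac{l\kappa}2<0 .
\label{unst}
\end{equation}
Then no smooth spectral curve of real data close to $(\bar h,\bar\rho)$ has $g+1$
ovals.
\end{lemma}

\begin{proof}
The curve $\Gamma_0$ of the background is parametrized by
$$
x=s\,\alpha(s)^{-l},\qquad y=\alpha(s)^n,\qquad \alpha(s)=1+\bar hs+\bar\rho s^2 .
$$
This is its normalization, because $P$ has the single simple preimage $s=0$. Put
$s_\pm=r\ee^{\pm il\kappa/2}$. The equality $\alpha(s_+)=\ee^{i\kappa}\alpha(s_-)$ is
equivalent to
$$
\bar\rho r^2\sin\frac{(2l-1)\kappa}2+\bar hr\sin\frac{(l-1)\kappa}2-\sin\frac\kappa2=0 .
$$
The discriminant of this equation is the left-hand side of (\ref{unst}), so it has
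a nonreal root $r$. Then $s_+$ and $s_-$ are not complex conjugate. Since
$\sin l\kappa\neq0$, they are distinct and not both real. In particular they are not
the roots of the real quadratic $\alpha$, so $\alpha(s_\pm)\ne0$. They give the same
$x$ and $y$, that is, two branches through one singular point of $\Gamma_0$.
Exchanging them if necessary, we have $\overline{s_+}\notin\{s_+,s_-\}$.

A nearby smooth real curve $\Gamma$ consists of the $s$-sphere with small discs
around the preimages of the singular points removed, together with one Milnor fiber
for each singular point. These fibers are connected \cite{Mi}, and the
decomposition can be chosen compatible with conjugation. Let $\delta$ be the
boundary of the disc around $s_+$. Let $\gamma$ be a path from this disc to the disc
around $s_-$, avoiding the other discs and closed up inside the Milnor fiber. Then
$\gamma$ crosses $\delta$ once and does not meet the conjugate cycle $\bar\delta$,
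which surrounds $\overline{s_+}$. Thus $\delta\ne\bar\delta$ in
$H_1(\Gamma,\mathbb Z/2)$. On a curve with $g+1$ ovals, however, conjugation acts
trivially on this group \cite{GH}.
\end{proof}

It remains to find an open interval of $\kappa$ on which (\ref{unst}) holds. There
are three cases.
\begin{itemize}
\item If $|l|\ge2$ and $\bar h^2<4\bar\rho$, it holds near $\kappa=2\pi/l$.
\item If $l=-1$, its left-hand side is
$4\sin^2\frac\kappa2\,\bigl[(\bar h^2-4\bar\rho)\cos^2\frac\kappa2+\bar\rho\bigr]$.
This is negative for small $\kappa\ne0$ when $\bar h^2<3\bar\rho$.
\item If $\bar h=0$, its left-hand side is
$4\bar\rho\sin\frac\kappa2\,\sin\frac{(2l-1)\kappa}2$. This takes both signs, since
$|2l-1|\ge3$.
\end{itemize}
For all large $n$, such an interval contains a point of $(2\pi/n)\mathbb Z$ with
$\sin l\kappa\neq0$, and $l\not\equiv0,1\pmod n$. By Lemma 2, condition (O) fails
near the background, and Theorem 3 gives (b). If $m=d=1$, part (b) also holds for
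almost all perturbations with $\sigma_{k+n}=\sigma_k$ and $C=\bar\rho$, by the last
claim of Theorem 3(c).

Note that for $l=-1$ and generic backgrounds with $3\bar\rho<\bar h^2<4\bar\rho$,
the two points of $R$, given by $u=s^n$ with $\alpha(s)=0$, are not real. The nearby
spectral curves are therefore not Harnack curves, although the solutions are global.
Thus regularity is a strictly weaker property than the positivity studied in
\cite{KO}.

\section{Conclusion}

Lattices (\ref{s1},\ref{s2}) have the local Poisson structure (\ref{J}), and the
integrals of \cite{U} form a complete commuting set for every range of interaction
and every period. Their generic periodic solutions are given by (\ref{sol}). Despite
the absence of a positive energy, each lattice has open regions of regular real
motion. Condition (O) separates regular motion from blow-up up to a null set.
For $\bar\rho>0$ and large periods, the transition near constant backgrounds occurs
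at $\bar h^2=4\bar\rho$ if $|l|\ge2$, and at $\bar h^2=3\bar\rho$ for the
Belov--Chaltikian lattice.

We have not described the solutions on singular curves, or on resonant curves
violating (O). When $md>1$, the data with $\sigma_{k+n}=\sigma_k$ form a null set
even if $C$ varies. Theorems 1 and 3(a,b) apply to them, but nonresonance within
this set has not been proved. A second Poisson structure for arbitrary $l$ and a
regularity criterion for decaying data on the infinite lattice also remain to be
found.

\end{document}
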